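\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\conc}{{}^{\frown}}
\newcommand{\Tur}{\mathrm{T}}
\newcommand{\DNC}{\mathrm{DNC}}
\newcommand{\dg}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[DNR and Turing incomparability]{A short proof that DNR does not imply Turing incomparability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
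Cai, Greenberg and McInerney showed that the Turing degrees have an initial segment of type~$\w$ in which every nonzero degree is diagonally noncomputable relative to its predecessor. We give a short, self-contained proof. It uses one notion of forcing, whose conditions are $\Pi^0_1$ classes, and one splitting argument, which cuts at a median.
\end{abstract}

\maketitle

\section{Introduction}

Ku\v{c}era and Slaman~\cite{KS} proved that every noncomputable set in an $\w$-model of $\mathsf{WKL}_0$ is Turing incomparable with another set in the model, and Conidis~\cite{Con} obtained the same conclusion for $\mathsf{WWKL}_0$. A function~$f$ is \emph{diagonally noncomputable} (DNC) relative to~$z$ if $f(e)\ne J^z(e)$ whenever $J^z(e)=\varphi^z_e(e)$ is defined. The system $\mathsf{DNR}_0$, which provides such a function for every~$z$, is strictly weaker than $\mathsf{WWKL}_0$~\cite{AKLS}. Cai, Greenberg and McInerney~\cite{CGM} showed that it is too weak to give any incomparability at all. We reprove their theorem in the following form.

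\begin{theorem}\label{thm:main}
The Turing degrees have an initial segment $\dg 0=\dg a_0<\dg a_1<\dots<\dg a_\w$ of type $\w+1$ in which, for every $n<\w$, the degree $\dg a_{n+1}$ is DNC relative to~$\dg a_n$.
\end{theorem}

\begin{corollary}[\cite{CGM}]\label{cor:main}
Some $\w$-model of $\mathsf{DNR}_0$ contains no two Turing incomparable sets.
\end{corollary}

Omitting $\dg a_\w$ gives Theorem~1.1 of~\cite{CGM}; the top degree is a by-product of our argument. A DNC minimal degree~$\dg a_1$ was first built by Kumabe, using bushy trees (see~\cite{KL}). That construction has been refined by Khan~\cite{KM} and by Liu~\cite{Liu1,Liu2}, but for the whole chain we know of no proof other than that of~\cite{CGM}. There, each finite length~$n$ has its own forcing with systems of trees, and these forcings are linked by restriction maps. The concatenation property of bushy trees fails for such systems and has to be replaced, and splittings of several kinds are needed.

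We instead build a single function, whose columns give the degrees. There are three steps. In Section~\ref{sec:emb} we replace systems of trees by embeddings between full product spaces, so that passing to a subsystem is composition of maps. In Section~\ref{sec:forcing} we call a set \emph{avoidable} if it can always be missed by such a composition, and show that effective unions of avoidable $\Pi^0_1$ classes are avoidable. This is the only fusion argument in the paper, and it needs neither stems nor any concatenation property. In Section~\ref{sec:min} we obtain all the necessary splittings from one lemma, in which a median takes the place of the splitting combinatorics of~\cite{KL}. Section~\ref{sec:proof} collects the pieces. There is no induction on the length of the chain.

Several ingredients are borrowed. The big subset property (Lemma~\ref{lem:big}) is the standard one for bushy trees~\cite{KL,KM}. From~\cite{CGM} we take the idea of letting later columns depend on earlier ones, the gap between two growth rates, the forcing of totality before splitting, and the treatment of pairs one at a time at the cost of a constant factor each. Our growth condition is of the kind used in~\cite{KM,Liu1,Liu2}. The embeddings are effective, bushy versions of the projection-keeping homeomorphisms used for iterated Sacks forcing by Kanovei~\cite{Kan} and by Ciesielski and Pawlikowski~\cite{CP}; Proposition~\ref{prop:min} parallels the analysis of continuous functions in that setting, and avoidable sets resemble Marczewski null sets. Closed classes which meet every admissible refinement also serve as conditions in Srinivasan's work on Yates's problem~\cite{Sri}. The use of the median is a form of ``cut and choose''.

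\subsection{Widths}

A \emph{width} is a computable function $h\colon\w\to\w$. We let
\[
X_h=\{x\in\w^\w : x(m)<2^{h(m)}\text{ for all }m\}.
\]
Thus adding~$1$ to a width doubles the branching. For widths $g,h$ and $s<\w$, let $g*_s h$ be the width which equals~$g$ below~$s$ and equals~$h$ from~$s$ on.

Define $K$ and $H$ by the recursion
\[
K(m)=4^{H(0)+\dots+H(m-1)},\qquad H(m)=(m+1)K(m),
\]
and let $X=X_H$. The function~$K$ is increasing, and $K(s)$ is the number of pairs of initial segments of length~$s$ of elements of~$X$.

\begin{definition}
For widths $b$ and $h$, we write $b\ll h$ if $b\le h$ everywhere and $(h(m)-b(m))/K(m)\to\infty$.
\end{definition}

For example, $1\ll H$. It is important that $b\ll h$ allows $b$ and~$h$ to coincide on a long initial segment.

\begin{lemma}\label{lem:interp}
Let $b\ll h$ and $r\ge 1$. There are widths $h=g_0\gg g_1\gg\dots\gg g_r=b$ such that $g_0(m)>g_1(m)>\dots>g_r(m)$ whenever $h(m)-b(m)\ge r$.
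\end{lemma}

\begin{proof}
Let $g_j=h-\lfloor j(h-b)/r\rfloor$. Then $g_j-g_{j+1}\ge\lfloor (h-b)/r\rfloor$.
\end{proof}

\subsection{Other notation and conventions}

Fix a computable pairing bijection which is increasing in its second argument. We think of $\seq{i,e}$ as a \emph{position} in \emph{column}~$i$. For $x\in\w^\w$ let $x^{[i]}(e)=x(\seq{i,e})$. For $n\le\w$, let $x^{[<n]}$ be the result of replacing by~$0$ all entries of~$x$ in the columns $i\ge n$. So $x^{[<0]}$ is computable and $x^{[<\w]}=x$.

Write $\seq{i,e}\lhd\seq{i',e'}$ if $i<i'$, or $i=i'$ and $e<e'$. This is a well-ordering of type~$\w^2$ which agrees with~$<$ on each column. The words \emph{before} and \emph{after} always refer to~$\lhd$. The phrases \emph{below~$s$} and \emph{from~$s$ on}, and the notation $x\rest s$, refer to the usual ordering of~$\w$. For $x\ne y$, we let $\Delta(x,y)$ be the $\lhd$-least position at which $x$ and~$y$ differ.

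For a computable set of positions~$I$, let $X_h\rest I=\{x\rest I : x\in X_h\}$. Binary strings of equal length are compared lexicographically. Computable maps are total, whereas Turing functionals may be partial. Composition of maps is written as juxtaposition.

\subsection{Compactness and computability}

All the spaces $X_h\rest I$ and their finite products are effectively compact. So emptiness of a $\Pi^0_1$ subclass is a $\Sigma^0_1$ property of its index, relative to any oracle. Images and preimages of $\Pi^0_1$ classes under computable maps between these spaces are $\Pi^0_1$, uniformly. The following consequence is standard.

\begin{lemma}\label{lem:compute}
Let $P\subseteq X_h$ be $\Pi^0_1$ and let $F,G\colon X_h\to\w^\w$ be computable. Suppose that $F(x)=F(y)$ implies $G(x)=G(y)$ for all $x,y\in P$. Then $G(x)\le_\Tur F(x)$ for all $x\in P$.
\end{lemma}

\begin{proof}
The value $G(x)(k)$ is the unique~$a$ for which the $\Pi^0_1(F(x))$ class
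$\{y\in P: F(y)=F(x)\text{ and }G(y)(k)\ne a\}$ is empty.
\end{proof}

\subsection{The plan}

We find $x\in X$ such that each $x^{[n]}$ is DNC relative to $x^{[<n]}$, and each set computable from~$x$ is Turing equivalent to $x^{[<n]}$ for some $n\le\w$. The first requirement defines our initial $\Pi^0_1$ class. For the second we shrink the class, one functional at a time.

\section{Embeddings}\label{sec:emb}

\subsection{Embeddings and their truncations}

\begin{definition}\label{def:emb}
A computable map $\Phi\colon X_g\rest I\to X_h\rest I$ is an \emph{embedding} if for all $m\in I$ and all $x,y$ which agree before~$m$,
\[
x(m)<y(m)\iff\Phi(x)(m)<\Phi(y)(m).
\]
\end{definition}

Usually $I=\w$. One can picture the range of~$\Phi$ as a $2^g$-branching tree of height~$\w^2$. If $g\le h$ then the inclusion of $X_g$ in $X_h$ is an embedding.

\begin{lemma}\label{lem:emb}
Let $\Phi\colon X_g\rest I\to X_h\rest I$ be an embedding.
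\begin{enumerate}
\item $\Phi$ is injective, and $\Delta(\Phi(x),\Phi(y))=\Delta(x,y)$ for $x\ne y$. Hence a composition of embeddings is an embedding.
\item For $m\in I$ we have $g(m)\le h(m)$. If $g(m)=h(m)$ then $\Phi(x)(m)=x(m)$ for all~$x$.
\item If $I=\w$ then $x^{[<n]}\le_\Tur\Phi(x)^{[<n]}$ for all $x$ and~$n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ and~$y$ agree before~$m$, then $x(m)=y(m)$ if and only if $\Phi(x)(m)=\Phi(y)(m)$. Applying this to every $m\unlhd\Delta(x,y)$ gives~(1). For~(2), fix all entries of~$x$ except $x(m)$. Then $x(m)\mapsto\Phi(x)(m)$ is a strictly increasing map from $\{0,\dots,2^{g(m)}-1\}$ to $\{0,\dots,2^{h(m)}-1\}$. Part~(3) follows from~(1) and Lemma~\ref{lem:compute}.
\end{proof}

An embedding is \emph{$s$-finite} if it has the form $\rho\conc z\mapsto\psi(\rho)\conc z$, where $\rho$ and $\psi(\rho)$ have length~$s$. A map of this form is an embedding exactly when the finite map~$\psi$ is one.

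Throughout, $d$ is $1$ or~$2$. A map~$\Psi$ into $X_h$ \emph{avoids} a set $E\subseteq (X_h)^d$ if $(\ran\Psi)^d\cap E=\emptyset$.

\begin{lemma}[Truncation]\label{lem:trunc}
Suppose that an embedding $\Psi\colon X_g\to X_h$ avoids a closed set $E\subseteq(X_h)^d$. Then for all sufficiently large~$s$, some $s$-finite embedding from $X_{g*_s h}$ to $X_h$ avoids~$E$.
\end{lemma}

\begin{proof}
The sets $(\ran\Psi)^d$ and~$E$ are compact and disjoint. So for large~$s$, no member of the one agrees below~$s$ with a member of the other. The map $\psi(\rho)=\Psi(\rho\conc 0^\w)\rest s$ is an embedding of $X_g\rest s$ into $X_h\rest s$, and $\rho\conc z\mapsto\psi(\rho)\conc z$ is as required.
\end{proof}

\subsection{Big sets and medians}

Let $g\le h$ on~$I$. A clopen set $A\subseteq X_h\rest I$ is \emph{$g$-big} if it contains the range of an embedding from $X_g\rest I$ to $X_h\rest I$.

Suppose that membership in~$A$ depends only on the entries in a finite set $I_0\subseteq I$. Then $A$ is $g$-big if and only if its projection to $X_h\rest I_0$ is $g$-big. Indeed, as in the last proof, we can pad the argument with zeros in one direction, and extend by the identity in the other. In particular, bigness of clopen sets is decidable.

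\begin{lemma}[Big subset property]\label{lem:big}
If $A,B\subseteq X_h\rest I$ are clopen and $A\cup B$ is $(g+1)$-big, then $A$ or~$B$ is $g$-big.
\end{lemma}

\begin{proof}
By taking preimages we may assume that $h=g+1$ and that $A\cup B$ is the whole space. By the preceding observation we may assume that $I$ is finite. We use induction on~$|I|$. If $I$ is empty, the space is a single point. Otherwise let $m$ be the $\lhd$-least element of~$I$. By induction, for each of the $2^{g(m)+1}$ possible entries at~$m$, the corresponding section of~$A$ or of~$B$ is $g$-big. One of the two sets, say~$A$, has $g$-big sections at $2^{g(m)}$ entries $a_0<a_1<\cdots$. Let $\Phi_0,\Phi_1,\dots$ witness this. Then $(j,z)\mapsto(a_j,\Phi_j(z))$ is an embedding with range contained in~$A$.
\end{proof}

\begin{lemma}[Medians]\label{lem:median}
Let $U$ and~$V$ be computable sets of positions, let $g<h$ on~$V$, and let $G\colon (X_h\rest U)\times(X_h\rest V)\to 2^\w$ be computable. There is a computable map $M\colon X_h\rest U\to 2^\w$ such that for all $u$ and~$k$, both of the sets
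\[
\{v: G(u,v)\rest k\ge M(u)\rest k\}\quad\text{and}\quad\{v: G(u,v)\rest k\le M(u)\rest k\}
\]
are $g$-big.
\end{lemma}

\begin{proof}
Fix~$u$. For a binary string~$\eta$ of length~$k$ let $C_\eta=\{v:G(u,v)\rest k\ge\eta\}$. Let $\mu_k$ be the greatest~$\eta$ of length~$k$ for which $C_\eta$ is $g$-big. It exists because $C_{0^k}$ is the whole space, and it can be computed from $u$ and~$k$. Since $C_{\eta\conc 1}\subseteq C_{\eta\conc 0}=C_\eta$, the string $\mu_{k+1}$ extends~$\mu_k$. Let $M(u)=\bigcup_k\mu_k$.

The first displayed set is $C_{\mu_k}$. The complement of the second is either empty or equal to $C_\eta$ for the lexicographic successor~$\eta$ of~$\mu_k$, so it is not $g$-big. The whole space is $(g+1)$-big, so the second set is $g$-big by Lemma~\ref{lem:big}.
\end{proof}

\section{The notion of forcing}\label{sec:forcing}

\subsection{Avoidable sets and conditions}

\begin{definition}\label{def:avoidable}
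A set $E\subseteq X^d$ is \emph{avoidable} if for every embedding $\Phi\colon X_h\to X$ and every $b\ll h$, there is an embedding $\Psi\colon X_b\to X_h$ such that $\Phi\Psi$ avoids~$E$.

A \emph{condition} is a $\Pi^0_1$ class $P\subseteq X$ which is not avoidable. An \emph{extension} of~$P$ is a condition contained in~$P$.
\end{definition}

The empty set is avoidable, so conditions are nonempty. Let $P_\DNC$ be the $\Pi^0_1$ class of all $x\in X$ such that $x^{[i]}$ is DNC relative to $x^{[<i]}$ for every $i<\w$.

\begin{lemma}\label{lem:dnc}
$P_\DNC$ is a condition.
\end{lemma}

\begin{proof}
Take $\Phi$ to be the identity on~$X$ and $b=1$, so that $X_b=2^\w$. Given an embedding $\Psi\colon 2^\w\to X$, we define~$y$ with $\Psi(y)\in P_\DNC$ by recursion along~$\lhd$. Let $m=\seq{i,e}$. The entries of~$y$ before~$m$ determine the entries of $\Psi(y)$ before~$m$, and so determine $z=\Psi(y)^{[<i]}$. The two choices for $y(m)$ then determine two different values of $\Psi(y)(m)$. We choose $y(m)$ so that this value is not $J^z(e)$.
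\end{proof}

\begin{lemma}\label{lem:shrink}
If $P$ is a condition and $E\subseteq X^d$ is avoidable, then $P$ has an extension~$Q$ such that $Q^d\cap E=\emptyset$.
\end{lemma}

\begin{proof}
Let $\Phi\colon X_h\to X$ and $b\ll h$ witness that $P$ is not avoidable. By Lemma~\ref{lem:interp} choose~$g$ with $b\ll g\ll h$. Take an embedding $\Psi\colon X_g\to X_h$ such that $\Phi\Psi$ avoids~$E$, and let $Q$ be the $\Pi^0_1$ class $P\cap\ran(\Phi\Psi)$. For every embedding $\Theta\colon X_b\to X_g$, the range of $\Phi\Psi\Theta$ meets~$P$, and therefore meets~$Q$. So $\Phi\Psi$ and $b\ll g$ witness that $Q$ is not avoidable.
\end{proof}

\subsection{Fusion}

\begin{proposition}\label{prop:fusion}
If $E_0,E_1,\ldots\subseteq X^d$ are uniformly $\Pi^0_1$ and each is avoidable, then $\bigcup_t E_t$ is avoidable.
\end{proposition}

\begin{proof}
Fix an embedding $\Phi\colon X_h\to X$ and $b\ll h$. Write $Y_s=X_{b*_s h}$, and note that $b\ll b*_s h$ for every~$s$. We compute numbers $0=s_0<s_1<\cdots$ and $s_t$-finite embeddings $\Psi_t\colon Y_{s_t}\to X_h$, starting with the identity.

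Suppose that $\Psi_t$ is given. Apply the avoidability of $E_t$ to the embedding $\Phi\Psi_t$ and the width~$b$. We get an embedding from $X_b$ to $Y_{s_t}$ which avoids the preimage of~$E_t$ under $\Phi\Psi_t$. So by Lemma~\ref{lem:trunc} there are $s>s_t$ and an $s$-finite embedding $\Theta\colon Y_s\to Y_{s_t}$ such that $\Phi\Psi_t\Theta$ avoids~$E_t$. The pair $(s,\Theta)$ is a finite object, and the required property is $\Sigma^0_1$, since it says that a certain $\Pi^0_1$ class is empty. We search for such a pair, and let $s_{t+1}=s$ and $\Psi_{t+1}=\Psi_t\Theta$.

By Lemma~\ref{lem:emb}(2), $\Theta$ changes no entry below~$s_t$. As $\Psi_t$ is $s_t$-finite,
\[
\Psi_{t+1}(x)\rest s_t=\Psi_t(x)\rest s_t\qquad\text{for all }x\in X_b.
\]
So $\Psi=\lim_t\Psi_t$ is a computable map from $X_b$ to $X_h$. It is an embedding because $\Psi(x)(m)=\Psi_{m+1}(x)(m)$ for all $x$ and~$m$. The ranges of the maps $\Psi_t$ are closed and decreasing, so each contains the range of~$\Psi$. Hence $\Phi\Psi$ avoids every~$E_t$.
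\end{proof}

\subsection{Totality}

\begin{proposition}\label{prop:total}
Let $\Gamma$ be a $\{0,1\}$-valued Turing functional. Every condition~$P$ has an extension~$Q$ such that either $\Gamma(x)$ is partial for all $x\in Q$, or $\Gamma$ agrees on~$Q$ with a computable map from $X$ to~$2^\w$.
\end{proposition}

\begin{proof}
The classes $D_k=\{x\in P:\Gamma(x)(k)\text{ diverges}\}$ are uniformly $\Pi^0_1$. If one of them is a condition, let it be~$Q$. Otherwise $\bigcup_k D_k$ is avoidable by Proposition~\ref{prop:fusion}, and Lemma~\ref{lem:shrink} gives an extension~$Q$ of~$P$ on which $\Gamma$ is total. To obtain a map on all of~$X$, run the computation of $\Gamma(x)(k)$, but output~$0$ if $x$ is first seen to lie outside~$Q$.
\end{proof}

\section{Minimality}\label{sec:min}

In this section we prove:

\begin{proposition}\label{prop:min}
Let $\Gamma\colon X\to 2^\w$ be computable. For every condition~$P$ there are an extension~$Q$ of~$P$ and some $n\le\w$ such that $\Gamma(x)\equiv_\Tur x^{[<n]}$ for all $x\in Q$.
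\end{proposition}

Fix $\Gamma$ and~$P$. Let $n\le\w$ be least such that $\Gamma(x)\le_\Tur x^{[<n]}$ holds throughout some extension of~$P$; certainly $\w$ has this property. Replace~$P$ by that extension. The minimality of~$n$ gives:
\begin{itemize}
\item[$(*)$] If $i<n$, $D\subseteq P$ is $\Pi^0_1$, and $\Gamma(x)\le_\Tur x^{[<i]}$ for all $x\in D$, then $D$ is avoidable.
\end{itemize}
For each position~$m$ let
\[
E_m=\{(x,y)\in P^2 : x,y\text{ agree before }m,\ x(m)\ne y(m),\text{ and }\Gamma(x)=\Gamma(y)\}.
\]
These classes are uniformly $\Pi^0_1$.

\begin{lemma}\label{lem:allpairs}
If $m$ lies in a column $i<n$, then $E_m$ is avoidable.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:min}, given Lemma~\ref{lem:allpairs}]
By Proposition~\ref{prop:fusion} and Lemma~\ref{lem:shrink}, $P$ has an extension~$Q$ such that $Q^2\cap E_m=\emptyset$ for all~$m$ in the columns $i<n$. So if $x,y\in Q$ are distinct and $\Gamma(x)=\Gamma(y)$, then $\Delta(x,y)$ lies in none of these columns; that is, $x^{[<n]}=y^{[<n]}$. By Lemma~\ref{lem:compute}, $x^{[<n]}\le_\Tur\Gamma(x)$ for all $x\in Q$. The reverse reduction holds throughout~$P$.
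\end{proof}

To prove Lemma~\ref{lem:allpairs} we deal with one pair of initial segments at a time.

\begin{lemma}\label{lem:onepair}
Let $m$ lie in a column $i<n$, let $s>m$, and let $\Phi\colon X_h\to X$ be an embedding. Suppose that $g\ll h$, that $g=h$ below~$s$, and that $g<h$ from~$s$ on. For any $\s,\tau\in X_h\rest s$ there is an embedding $\Psi\colon X_g\to X_h$ such that $(\Phi\Psi(x),\Phi\Psi(y))\notin E_m$ whenever $x$ extends~$\s$ and $y$ extends~$\tau$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:allpairs}, given Lemma~\ref{lem:onepair}]
Fix an embedding $\Phi\colon X_h\to X$ and $b\ll h$. Choose $s>m$ such that $h-b\ge K$ from~$s$ on. List the pairs of strings from $X_h\rest s$ as $(\s_j,\tau_j)$ for $j<r$. Since $h\le H$ we have $r\le K(s)$, and so $h-b\ge r$ from~$s$ on. Lemma~\ref{lem:interp} gives widths
\[
h=g_0\gg g_1\gg\dots\gg g_r=h*_s b
\]
which coincide below~$s$ and decrease strictly at each position from~$s$ on.

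For $j=0,\dots,r-1$ in turn, apply Lemma~\ref{lem:onepair} to the embedding $\Phi\Psi_0\cdots\Psi_{j-1}$ and the pair $(\s_j,\tau_j)$, obtaining $\Psi_j\colon X_{g_{j+1}}\to X_{g_j}$. By Lemma~\ref{lem:emb}(2) no $\Psi_j$ changes an entry below~$s$, so later steps preserve what was achieved for $(\s_j,\tau_j)$. Thus $\Phi\Psi_0\cdots\Psi_{r-1}$ avoids~$E_m$. The restriction of $\Psi_0\cdots\Psi_{r-1}$ to $X_b\subseteq X_{g_r}$ is the required embedding.
\end{proof}

The idea for Lemma~\ref{lem:onepair} is that $\tau$ cuts and $\s$ chooses. We cut $2^\w$ at the median of the outputs above~$\tau$, so that either side, with the median included, is big above~$\tau$. The median is computable from the columns before column~$i$, so by~$(*)$ the outputs above~$\s$ can be made to miss it. Then $\s$ takes a big set of outputs strictly on one side, and $\tau$ takes the other side.

\begin{proof}[Proof of Lemma~\ref{lem:onepair}]
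If $\s(m)=\tau(m)$ then the inclusion map works, by Lemma~\ref{lem:emb}(1). So assume that $\s(m)\ne\tau(m)$.

Divide the positions from~$s$ on into the set~$U$ of those in columns less than~$i$, and the set~$V$ of the rest. Since $s>m$, all of~$U$ comes before~$m$ and all of~$V$ comes after~$m$. We write a point~$x$ as a triple $(\rho,u,v)=(x\rest s,x\rest U,x\rest V)$. Let $F=\Gamma\Phi$, and let $M$ be given by Lemma~\ref{lem:median} for the map $(u,v)\mapsto F(\tau,u,v)$.

\smallskip
\emph{Missing the median.} Consider the $\Pi^0_1$ class
\[
D=\{(\s,u,v)\in X_h : \Phi(\s,u,v)\in P\text{ and }F(\s,u,v)=M(u)\}.
\]
If $x=(\s,u,v)\in D$ then, using Lemma~\ref{lem:emb}(3),
\[
\Gamma(\Phi(x))=M(u)\le_\Tur x^{[<i]}\le_\Tur\Phi(x)^{[<i]}.
\]
So $\Phi[D]$ is avoidable by~$(*)$. The width $g^+=g*_s(g+1)$ satisfies $g^+\ll h$, so some embedding $\Theta\colon X_{g^+}\to X_h$ avoids~$D$. By Lemma~\ref{lem:trunc} we may take it to be $N$-finite for some~$N$. It changes no entry below~$s$, and $U$ comes before~$V$, so
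\[
\Theta(\s,u,v)=(\s,\theta(u),\theta_u(v))
\]
for embeddings $\theta\colon X_{g+1}\rest U\to X_h\rest U$ and $\theta_u\colon X_{g+1}\rest V\to X_h\rest V$.

Write $P$ as the intersection of a decreasing sequence of clopen sets~$P_k$. Then $D$ is the intersection of the decreasing sequence of clopen sets
\[
D_k=\{(\s,u,v)\in X_h : \Phi(\s,u,v)\in P_k\text{ and }F(\s,u,v)\rest k=M(u)\rest k\}.
\]
By compactness, we can fix~$k$ such that $\Theta$ avoids~$D_k$.

\smallskip
\emph{Choosing sides.} For $u\in X_g\rest U$ let $\eta_u=M(\theta(u))\rest k$, and define clopen subsets of $X_h\rest V$ by
\begin{align*}
A^0_u&=\{v : F(\s,\theta(u),v)\rest k<\eta_u\ \text{ or }\ \Phi(\s,\theta(u),v)\notin P_k\},\\
B^0_u&=\{v : F(\tau,\theta(u),v)\rest k\ge\eta_u\}.
\end{align*}
Define $A^1_u$ and $B^1_u$ in the same way, with $>$ in place of~$<$ and $\le$ in place of~$\ge$. Both $B^0_u$ and $B^1_u$ are $g$-big, by the choice of~$M$. Since $\Theta$ avoids~$D_k$, the set $A^0_u\cup A^1_u$ contains the range of~$\theta_u$, and so is $(g+1)$-big. By Lemma~\ref{lem:big} we can choose $j=j(u)<2$ and embeddings $\alpha_u,\beta_u\colon X_g\rest V\to X_h\rest V$ such that
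\[
\ran\alpha_u\subseteq A^{j}_u\qquad\text{and}\qquad\ran\beta_u\subseteq B^{j}_u.
\]
By uniform continuity, the four sets depend only on the entries of~$u$ at a fixed finite set of positions. We let our choices depend only on these entries, so that only finitely many choices are made. Then
\[
\Psi(\rho,u,v)=
\begin{cases}
(\rho,\theta(u),\alpha_u(v))&\text{if }\rho(m)=\s(m),\\
(\rho,\theta(u),\beta_u(v))&\text{otherwise}
\end{cases}
\]
defines a computable map from $X_g$ to~$X_h$.

\smallskip
\emph{Verification.} The requirement of Definition~\ref{def:emb} holds trivially for~$\Psi$ at positions below~$s$, and it holds on~$U$ because $\theta$ is an embedding. Two points which agree before a position in~$V$ have the same~$u$ and the same $\rho(m)$, so the same embedding is applied to their $V$-parts. Hence $\Psi$ is an embedding.

Let $x=(\s,u,v)$ and $y=(\tau,u',v')$ be in $X_g$, and suppose that $(\Phi\Psi(x),\Phi\Psi(y))\in E_m$. By Lemma~\ref{lem:emb}(1), $\Delta(x,y)=m$, and so $u=u'$. Thus $\Psi(x)=(\s,\theta(u),\alpha_u(v))$ and $\Psi(y)=(\tau,\theta(u),\beta_u(v'))$. Also $\Phi\Psi(x)\in P\subseteq P_k$. So if $j(u)=0$ then
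\[
F(\Psi(x))\rest k<\eta_u\le F(\Psi(y))\rest k,
\]
and if $j(u)=1$ then the reverse inequalities hold. In either case $\Gamma(\Phi\Psi(x))\ne\Gamma(\Phi\Psi(y))$, contrary to the definition of~$E_m$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

List the $\{0,1\}$-valued Turing functionals as $\Gamma_0,\Gamma_1,\dots$. By Lemma~\ref{lem:dnc} and Propositions~\ref{prop:total} and~\ref{prop:min}, there are conditions $P_\DNC=Q_0\supseteq Q_1\supseteq\cdots$ such that for all~$e$ and all $x\in Q_{e+1}$, either $\Gamma_e(x)$ is partial or $\Gamma_e(x)\equiv_\Tur x^{[<n]}$ for some $n\le\w$. Conditions are nonempty and compact, so there is some $x\in\bigcap_e Q_e$.

For $n\le\w$ let $\dg a_n=\deg_\Tur(x^{[<n]})$. These degrees form a nondecreasing sequence starting at~$\dg 0$, and every degree below $\dg a_\w$ is among them. Since $x\in P_\DNC$, for each $n<\w$ the function $x^{[n]}$ is DNC relative to $x^{[<n]}$, and so is not computable from it. It is computable from $x^{[<n+1]}$. Hence $\dg a_n<\dg a_{n+1}$, and the degree of $x^{[n]}$ is exactly $\dg a_{n+1}$. This proves Theorem~\ref{thm:main}.

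The sets whose degree is $\dg a_n$ for some $n<\w$ form a Turing ideal in which any two sets are comparable. Each set in the ideal has a relatively DNC function in the ideal, since a function which is DNC relative to~$z$ computes one which is DNC relative to any given $z'\le_\Tur z$. This proves Corollary~\ref{cor:main}.

\end{document}
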